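\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Isostatic linearly constrained frameworks for all plane point groups]{Isostatic linearly constrained frameworks in the plane with arbitrary point group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 52C25; 05C70; 20C35.\\
Key words and phrases: rigidity, linearly constrained framework, incidental symmetry, dihedral group, sparsity count}

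\begin{abstract}
A linearly constrained framework in the plane is a bar-joint framework in which some joints must slide along given lines. Nixon, Schulze and Wall determined which graphs have an isostatic realisation of this kind that is symmetric under a rotation of order 2 or of odd order. We solve the problem for every finite point group, with no restriction on fixed vertices, edges or loops, and also when the directions of the lines are prescribed. The necessary conditions of Nixon, Schulze and Wall are sufficient exactly for the rotation groups. Reflections require counts on symmetric subgraphs, and the dihedral groups that contain a quarter-turn require a further count, indexed by labellings of the vertices with subspaces. We also prove the conjecture of the same authors on spanning isostatic subframeworks for almost all symmetric realisations, and show that it can fail for special ones.
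\end{abstract}

\maketitle

\section{Introduction}

A \emph{linearly constrained framework} in the plane consists of stiff bars that meet at freely rotating joints, some of which are confined to fixed lines. It is described by a graph with an edge for each bar and a loop for each line. The framework is \emph{isostatic} if it has no non-zero infinitesimal motion and none of its constraints is redundant.

In the absence of symmetry the generic theory is well understood. Pollaczek-Geiringer \cite{PG} and Laman \cite{laman} characterised the rigidity of plane bar-joint frameworks by a sparsity count, and Streinu and Theran \cite{STh} did the same in the presence of linear constraints. Katoh and Tanigawa \cite{KatTan} allowed the directions of the lines to be prescribed arbitrarily. For higher dimensions see \cite{CGJN,JNT}.

Symmetry forces a framework into special position, and it may then have extra motions, which need not be symmetric themselves. Character theory refines Maxwell's count to give necessary conditions for isostaticity in this setting \cite{FG,cfgsw,OP,BS2}. For plane bar-joint frameworks Schulze proved these sufficient for the groups of order 2 and 3 \cite{schulze,BS4}. Over-braced bar-joint frameworks with cyclic symmetry are treated in \cite{ST,LS1,LS2}.

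The closest work to this article is that of Nixon, Schulze and Wall \cite{NSW}. For each finite point group $\Gamma$ they showed that the graph of a $\Gamma$-symmetric isostatic linearly constrained framework is \emph{$\Gamma$-tight}: it satisfies the Streinu--Theran count and one equation for each symmetry operation. They proved the converse, by recursive constructions, for rotation groups of order 2 or of odd order. They left open the other rotation groups, the reflection group and the dihedral groups. They also asked for a symmetric version of the theorem of Katoh and Tanigawa, and conjectured that, when a rotation group acts freely, every infinitesimally rigid symmetric framework has a symmetric spanning isostatic subframework.

Our main result, Theorem~\ref{thm:main}, characterises the graphs that have a symmetric isostatic realisation, for every finite point group, with the directions of the lines either free or prescribed. It is deduced from a characterisation of independence, Theorem~\ref{thm:indep}. The answer divides the groups into three classes. For every rotation group, $\Gamma$-tightness is sufficient (Corollary~\ref{cor:rot}). If $\Gamma$ contains a reflection, two counts on symmetric subgraphs must be added. If $\Gamma$ contains both a reflection and a quarter-turn, we also need a count in which the vertices are labelled by subspaces of a representation. Theorem~\ref{thm:sharp} shows that these distinctions are real. In particular, in the third class the symmetry-extended Maxwell counts are insufficient even when they are imposed for all subgroups and all subgraphs. In Section~\ref{sec:span} we prove the conjecture of \cite{NSW} for almost all symmetric realisations, determine all point groups for which the same statement holds, and give a counterexample in special position.

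The proof is not recursive. We first allow the two vectors in the row of an edge to be unrelated, and determine when the resulting matrix generically has independent rows. We then change coordinates at each vertex to turn it into the matrix of a direction network, and finally we draw that network. Each step is a dimension count. Several ingredients have precedents. Enlarging the class of rigidity matrices in this way is similar to the use of associated sheaves by Vermant \cite{Ver} in a non-symmetric setting. The labelled count is modelled on the minimax theorem of Iwata and Murota \cite{IM} for generic partitioned matrices with $2\times2$ blocks. The last step is the parallel drawing method of Whiteley \cite{Wh}, which was applied to sliders in \cite{STh} and to forced symmetry in \cite{MT,Tan}. We prove the versions that we need, using only basic representation theory \cite{Serre}.

\section{Rigidity theory}\label{sec:basics}

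\subsection{Linearly constrained frameworks}

Throughout, $G=(V,E,L)$ is a finite graph with vertex set $V$, edge set $E$ and loop set $L$. Multiple loops are allowed, but multiple edges are not. The elements of $F=E\cup L$ are called \emph{constraints}, and $V(f)$ is the set of ends of $f\in F$.

A \emph{linearly constrained framework} $(G,p,q)$ consists of $G$, an injective map $p:V\to\R^2$ and a map $q:L\to\R^2\setminus\{0\}$, which gives the normals of the lines. Its \emph{infinitesimal motions} are the solutions $x:V\to\R^2$ of
\[
(p_u-p_v)\cdot(x_u-x_v)=0\quad(uv\in E),\qquad q_\ell\cdot x_v=0\quad(\ell\text{ a loop at }v).
\]
The matrix of these equations is the \emph{rigidity matrix} $R(G,p,q)$. The framework is \emph{infinitesimally rigid} if the columns of this matrix are linearly independent, \emph{independent} if the rows are, and \emph{isostatic} if both hold.

For a subgraph $H$ put $k(H)=2|V(H)|-|F(H)|$. We call $G$ \emph{tight} if $k(G)=0$, $k(H)\ge0$ for every subgraph $H$, and $k(H)\ge3$ for every loopless subgraph with an edge.

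\begin{thm}[Streinu and Theran \cite{STh}]
A graph has an isostatic realisation in the plane if and only if it is tight.
\end{thm}

\subsection{Symmetric linearly constrained frameworks}

Let $\Gamma$ be a finite subgroup of $O(2)$. It is either the rotation group $C_n$ of order $n$, or a group $C_{nv}$ generated by $C_n$ and a reflection. We write $C_s=C_{1v}$. The half-turn is $-I$, and $\sigma$ always denotes a reflection.

Suppose that $\Gamma$ acts on $G$ by automorphisms. Since a symmetry may reverse a normal, we also fix signs $\epsilon(g,f)=\pm1$ for $g\in\Gamma$ and $f\in F$. They are equal to $1$ on edges and satisfy $\epsilon(gg',f)=\epsilon(g,g'f)\epsilon(g',f)$. The maps $p$ and $q$, and the framework they define, are \emph{symmetric} if
\begin{equation}\label{eq:sym}
gp_v=p_{gv},\qquad gq_\ell=\epsilon(g,\ell)q_{g\ell}\qquad(g\in\Gamma,\ v\in V,\ \ell\in L).
\end{equation}
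We write $\Gamma_v$ and $\Gamma_f$ for stabilisers. Up to reversing normals, the signs are determined by the homomorphisms $\epsilon_f=\epsilon(\cdot,f):\Gamma_f\to\{\pm1\}$. For a loop fixed by $\sigma$, the sign $\epsilon_\ell(\sigma)$ says whether its line is perpendicular to the mirror ($+1$) or equal to it ($-1$).

A \emph{$\Gamma$-symmetric graph} is a graph with an action and signs for which at least one symmetric framework exists. From now on $G$ is such a graph. We call it \emph{$\Gamma$-independent}, \emph{$\Gamma$-rigid} or \emph{$\Gamma$-isostatic} if some symmetric framework on it is independent, infinitesimally rigid or isostatic, respectively. We will use three simple facts.
\begin{itemize}
\item[(F1)] A vertex fixed by a non-trivial rotation lies at the origin. So there is at most one such vertex, and it is fixed by $\Gamma$. We call it \emph{central} and denote it by $o$. The stabiliser of any other vertex is trivial or generated by a reflection.
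\item[(F2)] The stabiliser of a constraint preserves a line, so it lies in a group of the form $\{\pm I,\pm\sigma\}$. A loop fixed by $-I$ is incident to $o$ and has $\epsilon_\ell(-I)=-1$.
\item[(F3)] The equations \eqref{eq:sym} are real and linear. Hence, if $R(G,p,q)$ has independent rows for one complex solution $(p,q)$, injective or not, then almost every real solution is an independent framework. The same holds if a real $q$ is fixed and only $p$ varies.
\end{itemize}

If $g\in\Gamma$ preserves a subgraph $H$, define
\[
\mu_H(g)=\tr(g)\,|\{v\in V(H):gv=v\}|-\sum_{f\in F(H),\ gf=f}\epsilon_f(g).
\]
Thus $\mu_H(I)=k(H)$, and
\[
-\mu_H(\sigma)=e_\sigma(H)+l_{\sigma,+}(H)-l_{\sigma,-}(H),
\]
where $e_\sigma$ counts the edges fixed by $\sigma$ and $l_{\sigma,\pm}$ counts the fixed loops of sign $\pm1$. We call $G$ \emph{$\Gamma$-tight} if it is tight and $\mu_G(g)=0$ for all $g\in\Gamma$. The second condition is the character equation of \cite[Section 3]{NSW}, where it is translated into numbers of fixed vertices, edges and loops.

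\begin{thm}[Nixon, Schulze and Wall \cite{NSW}]\label{thm:NSW}
Every $\Gamma$-isostatic graph is $\Gamma$-tight. The converse holds if $\Gamma=C_n$ with $n=2$ or $n$ odd.
\end{thm}

We only use the first assertion.

\section{Necessary conditions for independence}\label{sec:nec}

\subsection{Systems and their blocks}

All representations are complex, and a \emph{character} means a one-dimensional representation. The trivial character is $\one$. Let $W=\C^2$, with the natural action of $\Gamma$ and the bilinear dot product. Note that $W\otimes\det\cong W$. Irreducible representations of dimension greater than one occur only for $C_{nv}$ with $n\ge3$. They are two-dimensional, and in a suitable basis they send rotations to rotations and reflections to reflections.

A \emph{system} on $G$ is a family $a$ of vectors $a_{f,v}\in W$, for $f\in F$ and $v\in V(f)$, such that $ga_{f,v}=\epsilon(g,f)a_{gf,gv}$. It defines a linear map
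\[
R(a):W^V\to\C^F,\qquad (R(a)x)_f=\sum_{v\in V(f)}a_{f,v}\cdot x_v,
\]
and is \emph{independent} if $R(a)$ is surjective. The rigidity matrix of a symmetric framework is of this form. The systems form a vector space $\A=\bigoplus_{f\in F/\Gamma}\A_f$, where $\A_f$ is the $\epsilon_f$-isotypic part of the $\Gamma_f$-module $W^{V(f)}$. Here and below, a sum over a set of orbits runs over representatives.

Let $\Gamma$ act on $W^V$ by $(gx)_{gv}=gx_v$ and on $\C^F$ by $(gz)_{gf}=\epsilon(g,f)z_f$. Then $R(a)$ is equivariant, since $a_{gf,gv}\cdot gx_v=\epsilon(g,f)\,a_{f,v}\cdot x_v$. For a representation $U$ of $\Gamma$, the \emph{$U$-block} of $R(a)$ is the induced map
\[
\Hom_\Gamma(U,W^V)=\bigoplus_{v\in V/\Gamma}\Hom_{\Gamma_v}(U,W)\longrightarrow\bigoplus_{f\in F/\Gamma}\Hom_{\Gamma_f}(U,\epsilon_f)=\Hom_\Gamma(U,\C^F).
\]
An element $A$ of its domain is a family of linear maps $A_v:U\to W$ with $A_{gv}g=gA_v$. The system is independent if and only if all its blocks are surjective, and it suffices to check irreducible $U$.

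For a representation $X$ of $\Gamma_v$ or of $\Gamma_f$, respectively, put
\[
h_v(X)=\dim\Hom_{\Gamma_v}(X,W),\qquad h_f(X)=\dim\Hom_{\Gamma_f}(X,\epsilon_f).
\]
These numbers are additive in $X$. They do not change when $X$ is replaced by its dual, because $W$ and $\epsilon_f$ are self-dual. By (F1),
\begin{equation}\label{eq:hv}
h_v(X)=2\dim X/|\Gamma_v|\quad\text{if $v$ is not central},\qquad h_o(\one)=h_o(\det)=0.
\end{equation}
The number of columns of the $U$-block minus its number of rows is
\[
m_U(G)=\sum_{v\in V/\Gamma}h_v(U)-\sum_{f\in F/\Gamma}h_f(U).
\]
For a subgroup $K\le\Gamma$, a $K$-invariant subgraph $H$ and a representation $U$ of $K$, we define $m^K_U(H)$ in the same way, with $K$ in place of $\Gamma$. The superscript is omitted only when $K=\Gamma$. By the orthogonality relations,
\begin{equation}\label{eq:char}
m^K_U(H)=\frac1{|K|}\sum_{g\in K}\mu_H(g)\,\overline{\tr(g|U)}.
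\end{equation}

\subsection{Labellings}

A \emph{$U$-labelling} $\Lambda$ assigns a subspace $\Lambda_v\subseteq U$ to each vertex, with $\Lambda_{gv}=g\Lambda_v$. A family $D$ of \emph{test spaces} assigns a subspace $D_f\subseteq U$ to each constraint, with $D_{gf}=gD_f$. Given both, we label the constraints by $\Lambda_f=D_f\cap\bigcap_{v\in V(f)}\Lambda_v$ and put
\[
m(\Lambda;D)=\sum_{v\in V/\Gamma}h_v(\Lambda_v)-\sum_{f\in F/\Gamma}h_f(\Lambda_f).
\]
When no test spaces are mentioned we take $D_f=U$ for all $f$, and write $m(\Lambda)$. In that case, if $\dim U=1$, then $m(\Lambda)=m_U(H)$ for the subgraph $H$ induced by the vertices labelled $U$.

\begin{lem}\label{lem:restrict}
Let $a$ be an independent system. Then $m(\Lambda;D)$ is the dimension of the space of families of linear maps $B_v:\Lambda_v\to W$ such that $B_{gv}g=gB_v$ and $\sum_{v\in V(f)}a_{f,v}\cdot B_vy=0$ for all $f\in F$ and $y\in\Lambda_f$.
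\end{lem}

\begin{proof}
The space in question is the kernel of a linear map
\[
\bigoplus_{v\in V/\Gamma}\Hom_{\Gamma_v}(\Lambda_v,W)\longrightarrow\bigoplus_{f\in F/\Gamma}\Hom_{\Gamma_f}(\Lambda_f,\epsilon_f),
\]
so we need to show that this map is surjective. Given an element of the target, extend each component to $U$ by Maschke's theorem, take a preimage $A$ under the $U$-block, and restrict each $A_v$ to $\Lambda_v$.
\end{proof}

If $U$ is $W$ or a two-dimensional irreducible representation, an \emph{axis} of $U$ is an eigenline of a reflection in $\Gamma$. There are at most $|\Gamma|$ axes. A labelling is \emph{axial} if each $\Lambda_v$ is $0$, $U$ or an axis. So there are finitely many axial labellings, and $m(\Lambda)$ is a weighted count of orbits. For instance, a constraint with trivial stabiliser has weight $\dim\Lambda_f$. A constraint with stabiliser $\langle\sigma\rangle$ has weight $1$ if $\Lambda_f$ contains the $\epsilon_f(\sigma)$-eigenline of $\sigma$, and weight $0$ otherwise.

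\subsection{The counts}

For a character $\chi$ of $K\le\Gamma$, let $t^K_\chi$ be the multiplicity of $\chi$ in the $K$-module $W\oplus\det$. This module is not isotypic if $|K|=2$, and is multiplicity-free if $|K|\ge3$. Hence
\begin{equation}\label{eq:t}
t^K_\chi\le\lceil 3/|K|\rceil .
\end{equation}
In the following conditions $K$ ranges over the subgroups of $\Gamma$, $\chi$ over the characters of $K$, and $H$ over the $K$-invariant subgraphs of $G$.
\begin{itemize}
\item[(S1)] $m^K_\chi(H)\ge0$.
\item[(S2)] $m^K_\chi(H)\ge t^K_\chi$ if $H$ is loopless and has an edge.
\item[(S3)] If $\Gamma=C_{nv}$ with $4\mid n$, then $m(\Lambda)\ge0$ for every two-dimensional irreducible representation $U$ of $\Gamma$ and every axial $U$-labelling $\Lambda$.
\end{itemize}
When symmetric normals $q$ are prescribed there is one more condition.
\begin{itemize}
\item[(S4)] If $H$ has a loop, and the lines $q_\ell^\perp\subset W$ for $\ell\in L(H)$ are all equal to one line $\lambda$, then $m^K_\lambda(H)\ge1$.
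\end{itemize}
Here $\lambda$ is automatically $K$-invariant, and is regarded as a character of $K$.

\begin{lem}\label{lem:nec}
If $G$ carries an independent system, then {\rm(S1)} and {\rm(S3)} hold. If $(G,p,q)$ is an independent symmetric framework, then {\rm(S1)--(S4)} hold.
\end{lem}

\begin{proof}
Lemma~\ref{lem:restrict} gives (S3). The restriction of an independent system to $H$ is independent, so $m^K_\chi(H)$ is the multiplicity of $\chi$ in its kernel. This gives (S1). In the situation of (S2) the kernel contains the translations and the infinitesimal rotation about the origin. These span a copy of $W\oplus\det$, since $H$ has two distinct points. In the situation of (S4) the kernel contains the translations along $\lambda$.
\end{proof}

The next lemma explains why (S3) is imposed only when $4\mid n$.

\begin{lem}\label{lem:not4}
Let $\Gamma=C_{nv}$ with $4\nmid n$, and suppose that {\rm(S1)} holds for $K=\Gamma$. Then $m(\Lambda)\ge0$ for every two-dimensional irreducible representation $U$ and every axial $U$-labelling $\Lambda$.
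\end{lem}

\begin{proof}
If $n$ is odd, let $\psi=\one$. Otherwise $\Gamma\cong C_{(n/2)v}\times\{\pm I\}$, and we choose a character $\psi:\Gamma\to\{\pm1\}$ such that $-I$ acts trivially on $\psi\otimes U$. In both cases the rotations act on $\psi\otimes U$ through a group of odd order, so a rotation that preserves an axis acts trivially on $\psi\otimes U$. Therefore the stabiliser of an axis of $U$ acts on that axis by $\psi$ or by $\psi\det$. Call the axis positive or negative accordingly. This distinction is $\Gamma$-invariant.

Let $H^+$ consist of the vertices and constraints labelled by $U$ or a positive axis, and define $H^-$ likewise. These are $\Gamma$-invariant subgraphs. Comparing traces shows that $U\cong\psi\oplus\psi\det$ over any subgroup of $\Gamma$ contained in some $\{\pm I,\pm\sigma\}$. So, by (F1) and (F2), every constraint and every non-central vertex contributes equally to $m(\Lambda)$ and to $m_\psi(H^+)+m_{\psi\det}(H^-)$. A central vertex contributes nothing to the latter, since $W$ is irreducible for $n\ge3$. Hence $m(\Lambda)\ge m_\psi(H^+)+m_{\psi\det}(H^-)\ge0$.
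\end{proof}

For sufficiency we will need (S1) and (S2) only for certain subgraphs. A non-empty $K$-invariant subgraph $H$ is a \emph{piece with group $K$} if $gH$ and $H$ are vertex-disjoint for all $g\in\Gamma\setminus K$. Then $K$ contains the stabiliser of every element of $H$, and distinct $K$-orbits in $H$ lie in distinct $\Gamma$-orbits. A non-empty $\Gamma$-invariant subgraph is a piece, and so is each of its connected components. We say that a condition holds \emph{for pieces} if it holds whenever $H$ is a piece with group $K$.

\section{From generic systems to frameworks}\label{sec:suff}

Fix a countable algebraically closed field $\Omega\subset\C$ over which $\Gamma$, its irreducible representations and any prescribed normals are defined. We write $\td$ for transcendence degree over $\Omega$. A point of a linear space defined over a countable field is \emph{generic} over that field if the transcendence degree of its coordinates over the field equals the dimension of the space. Unless stated otherwise the field is $\Omega$.

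\subsection{A dimension count}

Let $U$ be $W$ or an irreducible representation of $\Gamma$, and let $D$ be a family of test spaces defined over $\Omega$. For a system $a$ put
\[
N(a)=\Big\{A\in\Hom_\Gamma(U,W^V):\sum_{v\in V(f)}a_{f,v}\cdot A_vy=0\text{ for all }f\in F,\ y\in D_f\Big\}.
\]
Counting unknowns and equations gives $\dim N(a)\ge m(U;D)$, where $U$ also denotes the constant labelling.

Suppose that $\dim U=2$ and that $\Lambda$ is a $U$-labelling. For a line $\lambda\subset U$, let $K_\lambda$ be its stabiliser, let $V_\lambda$ and $F_\lambda$ be the sets of vertices and constraints labelled $\lambda$, and put
\[
b_\lambda=\sum_{v\in V_\lambda/K_\lambda}h_v(\lambda)-\sum_{f\in F_\lambda/K_\lambda}h_f(\lambda).
\]
This is the contribution to $m(\Lambda;D)$ of the elements whose label is in the orbit of $\lambda$. Put $\delta_\lambda=1$ if $K_\lambda$ acts on $U$ by scalars, and $\delta_\lambda=0$ otherwise.

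Call $\lambda$ \emph{ordinary} if it is neither an axis nor one of the $D_f$. In that case $K_\lambda$ consists of rotations. Moreover each $f\in F_\lambda$ has $D_f=U$, has an end in $V_\lambda$, and has all its ends labelled $\lambda$ or $U$. Let $\Lambda^0$ be obtained from $\Lambda$ by replacing every ordinary line by $0$. Then
\begin{equation}\label{eq:split}
m(\Lambda;D)=m(\Lambda^0;D)+\sum_\lambda b_\lambda,
\end{equation}
where the sum runs over the orbits of ordinary lines that occur in $\Lambda$. If $\dim U=1$, we declare that there are no ordinary lines, so $\Lambda^0=\Lambda$.

\begin{lem}\label{lem:key}
Let $a\in\A$ be generic, let $A\in N(a)$ be generic over $\Omega(a)$, and put $\Lambda_v=\ker A_v$. Then $b_\lambda\ge1$ for every ordinary line $\lambda$ that occurs in $\Lambda$, and
\begin{equation}\label{eq:key}
0\le\dim N(a)-m(U;D)\le-m(\Lambda^0;D)-\sum_\lambda(b_\lambda-\delta_\lambda),
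\end{equation}
with the sum as in \eqref{eq:split}.
\end{lem}

\begin{proof}
We have $\td(a,A)=\dim\A+\dim N(a)$. We bound this number from above by adjoining $A$ first and $a$ second.

Lines that are not ordinary are defined over $\Omega$. So is any line with $\delta_\lambda=0$, since it is an eigenline of a non-scalar matrix over $\Omega$. Hence the subspaces $\Lambda_v$ are all defined over a field of transcendence degree at most $\sum_\lambda\delta_\lambda$. As $A_v\in\Hom_{\Gamma_v}(U/\Lambda_v,W)$, we get
\[
\td(A)\le\sum_\lambda\delta_\lambda+\sum_{v\in V/\Gamma}\big(h_v(U)-h_v(\Lambda_v)\big).
\]

For $f\in F$, consider the $\Gamma_f$-invariant pairing $(\beta,y)\mapsto\sum_{v\in V(f)}\beta_v\cdot A_vy$ of $W^{V(f)}$ with $D_f$. A vector $y$ pairs to zero with every $\beta$ if and only if $y\in\Lambda_f$. So the pairing gives a surjective $\Gamma_f$-map $W^{V(f)}\to(D_f/\Lambda_f)^*$. Its restriction to the isotypic part $\A_f$ has rank $h_f(D_f)-h_f(\Lambda_f)$, and $(a_{f,v})_{v}$ lies in its kernel. The transcendence degree of $a$ over $\Omega(A)$ is therefore at most
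\[
\dim\A-\sum_{f\in F/\Gamma}\big(h_f(D_f)-h_f(\Lambda_f)\big).
\]
Adding the two bounds gives $\dim N(a)\le m(U;D)-m(\Lambda;D)+\sum_\lambda\delta_\lambda$. With \eqref{eq:split} this proves \eqref{eq:key}.

Now let $\lambda$ be an ordinary line that occurs in $\Lambda$, and choose a $K_\lambda$-invariant complement $\lambda'=\C y$ of $\lambda$ in $U$. Rotations have determinant $1$ on $U$, so $\lambda'\cong\lambda^*$ as a $K_\lambda$-module. Take $c$ transcendental over $\Omega(a,A,y)$, and put $x_v=cA_vy\ne0$ for $v\in V_\lambda$. Then $\td(a,x)\ge\dim\A+1$.

On the other hand, $x$ lies in the $\lambda'$-isotypic part of $W^{V_\lambda}$. This space is defined over $\Omega$ and has dimension $\sum_{v\in V_\lambda/K_\lambda}h_v(\lambda)$. For $f\in F_\lambda$, any end outside $V_\lambda$ has $A_v=0$, and so
\[
\sum_{v\in V(f)\cap V_\lambda}a_{f,v}\cdot x_v=0.
\]
By the pairing argument, with $\lambda'$ in place of $D_f$, this equation has rank $h_f(\lambda')=h_f(\lambda)$ on $\A_f$. Distinct $K_\lambda$-orbits in $F_\lambda$ lie in distinct $\Gamma$-orbits. Hence $\td(a,x)\le\dim\A+b_\lambda$, and $b_\lambda\ge1$.
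\end{proof}

\begin{lem}\label{lem:system}
If {\rm(S1)} holds for $K=\Gamma$ and {\rm(S3)} holds, then a generic system on $G$ is independent.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:key} to an irreducible $U$, with $D_f=U$ for all $f$. If $\dim U=1$, then $m(\Lambda^0)\ge0$ by (S1). If $\dim U=2$, then $\Lambda^0$ is axial, and $m(\Lambda^0)\ge0$ by (S3) or Lemma~\ref{lem:not4}. Since $b_\lambda\ge1\ge\delta_\lambda$, \eqref{eq:key} gives $\dim N(a)=m_U(G)$. Thus the $U$-block is surjective.
\end{proof}

\subsection{Changing coordinates at the vertices}

In a rigidity matrix the two vectors in the row of an edge are opposite. We now find two motions of a generic system that form a basis at every vertex. In these bases they become the translations, and the two vectors of each edge become opposite.

\begin{lem}\label{lem:gauge}
Let $a$ be a generic system on $G$.
\begin{itemize}
\item[(a)] If {\rm(S1)} and {\rm(S2)} hold for pieces, then there are matrices $A_v\in GL_2(\C)$, with $A_{gv}=gA_vg^{-1}$, such that $A_u^Ta_{e,u}+A_v^Ta_{e,v}=0$ for every edge $e=uv$.
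\item[(b)] If symmetric normals $q$ are prescribed and {\rm(S1)}, {\rm(S2)} and {\rm(S4)} hold, then we may also require that $A_v^Ta_{\ell,v}\in\C q_\ell$ for every loop $\ell$ at $v$.
\end{itemize}
\end{lem}

\begin{proof}
Take $U=W$ and $D_e=W$ for $e\in E$. For $\ell\in L$ take $D_\ell=0$ in (a) and $D_\ell=q_\ell^\perp$ in (b). We need an element of $N(a)$ whose components are all invertible.

If $H$ is a loopless piece with group $K_\lambda$, for a line $\lambda\subset W$, then
\begin{equation}\label{eq:trans}
m^{K_\lambda}_\lambda(H)\ge1+\delta_\lambda.
\end{equation}
Indeed, the right-hand side is the multiplicity of $\lambda$ in $W$. So \eqref{eq:trans} follows from (S2) if $H$ has an edge, and from the diagonal inclusion $W\subseteq W^{V(H)}$ if not.

We claim that $m(\Lambda;D)\ge1$ for every $W$-labelling $\Lambda$ that is not identically zero.

\emph{Case 1: no vertex is labelled $W$.} For each line $\lambda$ that occurs, $V_\lambda$ and $F_\lambda$ form a piece $H_\lambda$ with group $K_\lambda$. The number $m(\Lambda;D)$ is the sum of $b_\lambda=m^{K_\lambda}_\lambda(H_\lambda)$ over the orbits of these lines. If $H_\lambda$ is loopless, then $b_\lambda\ge1$ by \eqref{eq:trans}. Otherwise we are in (b), every loop of $H_\lambda$ has $q_\ell^\perp=\lambda$, and $b_\lambda\ge1$ by (S4).

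\emph{Case 2: some vertex is labelled $W$.} For $i=1,2$, let $H_i$ consist of the vertices and constraints whose label has dimension at least $i$, omitting any loops at $o$. Both are $\Gamma$-invariant subgraphs, and $H_2$ is non-empty and loopless. Let $c$ be the contribution of $o$ and its loops to $m(\Lambda;D)$, with $c=0$ if there is no central vertex. Then
\begin{equation}\label{eq:compare}
m(\Lambda;D)\ge m_\one(H_1)+m_{\det}(H_2)+c.
\end{equation}
To see this, note that vertices contribute equally to both sides by \eqref{eq:hv}. The constraints in $H_1$ are of three kinds.
\begin{itemize}
\item An edge labelled by a line has $h_e(\Lambda_e)\le1=h_e(\one)$.
\item An edge labelled $W$ has $h_e(W)\le h_e(\one)+h_e(\det)$. Indeed, the right-hand side is $2$ unless $\Gamma_e$ contains a reflection, and in that case $h_e(W)\le1$.
\item A loop has $\Lambda_\ell=q_\ell^\perp$. If $\Gamma_\ell$ is trivial, then $h_\ell(\Lambda_\ell)=1=h_\ell(\one)$. Otherwise $\Gamma_\ell$ is generated by a reflection $\sigma$, which acts on $q_\ell^\perp$ by $-\epsilon_\ell(\sigma)$, so $h_\ell(\Lambda_\ell)=0$.
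\end{itemize}
This proves \eqref{eq:compare}.

By (S1), $m_\one(H_1)\ge0$. By (S2), or by \eqref{eq:hv} if $H_2$ has no edge, $m_{\det}(H_2)\ge1$ unless $H_2$ is the single vertex $o$, when it is $0$. It remains to show, when $o$ exists, that $c\ge0$, and that $c\ge1$ if $\Lambda_o=W$. In (a) this holds because $c=h_o(\Lambda_o)$. In (b), conditions (S1) and (S4) for the trivial subgroup show that $o$ has at most two loops and that no two of their normals are parallel. So $q$ is an independent system on the graph formed by $o$ and its loops. By Lemma~\ref{lem:restrict}, $c$ is the dimension of a space that contains the inclusion map $\Lambda_o\to W$. This proves the claim.

Now let $A$ and $\Lambda$ be as in Lemma~\ref{lem:key}. That lemma gives $m(\Lambda^0;D)\le0$, so $\Lambda^0=0$ by the claim. Thus every non-zero label is an ordinary line. For each such line $\lambda$ the piece $H_\lambda$ of Case~1 is loopless, so $b_\lambda-\delta_\lambda\ge1$ by \eqref{eq:trans}. By \eqref{eq:key} no such line occurs. Hence $\ker A_v=0$ for all $v$.
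\end{proof}

\subsection{Realising the directions}

Let $\D$ be the space of families of vectors $d_{uv}\in W$, indexed by the oriented edges, such that $d_{vu}=-d_{uv}$ and $d_{gu\,gv}=gd_{uv}$.

\begin{lem}\label{lem:draw}
Suppose that {\rm(S2)} holds for pieces, and let $d\in\D$ be generic. Then there is a map $p:V\to W$, with $p_{gv}=gp_v$, such that $p_u-p_v$ is a non-zero multiple of $d_{uv}$ for every edge $uv$.
\end{lem}

\begin{proof}
Each $d_{uv}$ is non-zero, since $G$ has a symmetric realisation. The equivariant maps $p:V\to W$ form a space of dimension $\sum_{v\in V/\Gamma}h_v(\one)$, and $h_v(\one)=h_v(\det)$. Consider the condition $p_u-p_v\in\C d_{uv}$ for an edge $e=uv$. If $\Gamma_e$ contains a reflection, then both vectors lie in the same eigenline of that reflection, and the condition is automatic. Otherwise $\Gamma_e$ is trivial or is generated by $-I$, which swaps $u$ and $v$. Then $d_{uv}$ ranges over all of $W$ as $d$ ranges over $\D$, and the condition is a single equation. In both cases the number of equations is $h_e(\det)$.

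Let $p$ be a solution of these equations that is generic over $\Omega(d)$. Then
\[
\td(d,p)\ge\dim\D+m_{\det}(G-L).
\]
Let $C=\{uv\in E:p_u=p_v\}$. Let $H_1,\dots,H_r$ represent the orbits of the connected components of the graph formed by the edges in $C$. Each $H_i$ is a loopless piece with an edge. Denote its group by $K_i$. On $H_i$ the map $p$ is constant, with value in the space of $K_i$-fixed vectors of $W$. Since $W\otimes\det\cong W$, that space has dimension $t^{K_i}_{\det}-1$. Hence
\[
\td(p)\le\sum_{v\in V/\Gamma}h_v(\det)-\sum_{i=1}^r\Big(\sum_{v\in V(H_i)/K_i}h_v(\det)-t^{K_i}_{\det}+1\Big).
\]
For $uv\notin C$ the direction of $d_{uv}$ is determined by $p$. So the transcendence degree of $d$ over $\Omega(p)$ is at most $\dim\D-\sum_{e\in(E\setminus C)/\Gamma}h_e(\det)$. Adding these bounds gives
\[
\td(d,p)\le\dim\D+m_{\det}(G-L)-\sum_{i=1}^r\big(m^{K_i}_{\det}(H_i)-t^{K_i}_{\det}+1\big).
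\]
By (S2) every term of the last sum is positive. Hence $r=0$ and $C=\emptyset$.
\end{proof}

\begin{thm}\label{thm:indep}
For a finite group $\Gamma\le O(2)$ and a $\Gamma$-symmetric graph $G$, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is $\Gamma$-independent;
\item[(ii)] {\rm(S1)}, {\rm(S2)} and {\rm(S3)} hold;
\item[(iii)] {\rm(S1)} and {\rm(S2)} hold for pieces, and {\rm(S3)} holds.
\end{itemize}
Moreover, given symmetric normals $q$, there is an independent symmetric framework $(G,p,q)$ if and only if {\rm(S1)--(S4)} hold.
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}, and (ii) clearly implies (iii). Assume (iii). A generic system $a$ is independent by Lemma~\ref{lem:system}. Take the matrices $A_v$ of Lemma~\ref{lem:gauge}(a) and put $a'_{f,v}=A_v^Ta_{f,v}$. Since $\Gamma$ consists of orthogonal matrices, $A_{gv}^T=gA_v^Tg^{-1}$, and so $a'$ is a system. It is independent because $R(a')=R(a)\operatorname{diag}(A_v)$. Its edge vectors form an element $d'\in\D$, and its loop vectors form complex symmetric normals $q'$. If $q$ is prescribed and (S1)--(S4) hold, we use Lemma~\ref{lem:gauge}(b) instead, and rescale the rows of the loops so that $q'=q$.

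Independence is a Zariski open condition. So, keeping $q'$ fixed, we may replace $d'$ by a generic $d\in\D$. For the map $p$ of Lemma~\ref{lem:draw}, the rows of $R(G,p,q')$ are non-zero multiples of the rows of this independent system. The theorem now follows from (F3).
\end{proof}

\section{$\Gamma$-symmetric isostatic graphs}\label{sec:iso}

\subsection{The characterisation}

For $\Gamma$-tight graphs we can replace (S1) and (S2) by two conditions that involve no characters.
\begin{itemize}
\item[(M1)] Every induced subgraph $H$ satisfies
\[
|E(H)|+|L(H)|+\sum_\sigma\big|e_\sigma(H)+l_{\sigma,+}(H)-l_{\sigma,-}(H)\big|\le2|V(H)|,
\]
where the sum is over the reflections $\sigma\in\Gamma$ that preserve $H$.
\item[(M2)] For every reflection $\sigma\in\Gamma$, every loopless $\sigma$-invariant subgraph $H$ with an edge satisfies $|E(H)|+e_\sigma(H)\le2|V(H)|-2$.
\end{itemize}

\begin{lem}\label{lem:M}
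Let $G$ be $\Gamma$-tight.
\begin{itemize}
\item[(a)] No edge is fixed by a non-trivial rotation, and $\mu_H(g)=0$ whenever a non-trivial rotation $g$ preserves an induced subgraph $H$.
\item[(b)] {\rm(S1)} is equivalent to {\rm(M1)}.
\item[(c)] If {\rm(S1)} holds, then {\rm(S2)} is equivalent to {\rm(M2)}.
\end{itemize}
\end{lem}

\begin{proof}
(a) By (F2), the only non-trivial rotation that can fix a constraint is $-I$. Suppose that $-I\in\Gamma$ fixes $v_2$ vertices, $e_2$ edges and $l_2$ loops. Then $0=\mu_G(-I)=-2v_2-e_2+l_2$, while $l_2\le2v_2$ by tightness. So $e_2=0$. Thus a non-trivial rotation $g$ can fix only $o$ and loops at $o$. It follows that $\mu_H(g)=\mu_G(g)=0$ if $H$ contains $o$, and that $\mu_H(g)=0$ trivially otherwise.

(b) Adding constraints cannot increase $m^K_\chi(H)$, so (S1) need only be checked for induced $H$. For such $H$, part (a) and \eqref{eq:char} give
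\[
|K|\,m^K_\chi(H)=k(H)+\sum_{\sigma\in K}\chi(\sigma)\mu_H(\sigma).
\]
Hence (M1) implies (S1). Conversely, let $K$ be the stabiliser of $H$. Its reflections form at most two conjugacy classes, $\mu_H$ is constant on each class, and every choice of signs on these classes extends to a character of $K$. Choosing $\chi$ with $\chi(\sigma)\mu_H(\sigma)=-|\mu_H(\sigma)|$ for all $\sigma\in K$ gives (M1).

(c) Condition (M2) is (S2) for $K=\langle\sigma\rangle$ and $\chi=\one$. Conversely, assume (M2), and let $H$ be loopless and $K$-invariant with an edge. By (S1) we may assume that $t^K_\chi>0$. Let $w$ be the multiplicity of $\chi$ in $W$. Put $c=1$ if $H$ contains the central vertex, and $c=0$ otherwise. By (a), $\mu_H(g)=c\tr(g)$ for every non-trivial rotation $g\in K$. Hence
\[
m^K_\chi(H)=cw+\nu,\qquad\text{where}\quad |K|\,\nu=k(H)-2c-\sum_{\sigma\in K}\chi(\sigma)e_\sigma(H),
\]
and $\nu$ is an integer.

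Suppose first that $\chi(\sigma)=-1$ for every reflection $\sigma\in K$. Then $|K|\nu\ge3-2c$. If $c=0$, we get $m^K_\chi(H)\ge t^K_\chi$ from \eqref{eq:t}. If $c=1$, then $m^K_\chi(H)\ge w+1\ge t^K_\chi$.

Otherwise $\chi\ne\det$, so $\chi$ occurs in $W$. Then $K$ is $C_s$ or $C_{2v}$, we have $t^K_\chi=w=1$, and exactly one reflection in $K$ has $\chi(\sigma)=1$. By (M2), $|K|\nu\ge2-2c$. Hence $m^K_\chi(H)=c+\nu\ge1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be any finite subgroup of $O(2)$. A $\Gamma$-symmetric graph $G$ is $\Gamma$-isostatic if and only if it is $\Gamma$-tight and satisfies {\rm(M1)}, {\rm(M2)} and, when $\Gamma=C_{nv}$ with $4\mid n$, {\rm(S3)}.

Given symmetric normals $q$, there is an isostatic symmetric framework $(G,p,q)$ if and only if {\rm(S4)} holds in addition. In that case almost every symmetric $p$ gives one.
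\end{thm}

\begin{proof}
By Theorem~\ref{thm:NSW} we may assume that $G$ is $\Gamma$-tight. Then the rigidity matrix is square, so a framework on $G$ is isostatic if and only if it is independent. Apply Theorem~\ref{thm:indep}, Lemma~\ref{lem:M} and (F3).
\end{proof}

\begin{cor}\label{cor:rot}
Suppose that $\Gamma=C_n$ for any $n\ge1$, or more generally that no reflection in $\Gamma$ fixes an edge or a loop. Then $G$ is $\Gamma$-isostatic if and only if it is $\Gamma$-tight. If $G$ is $\Gamma$-tight, then given symmetric normals $q$ occur in an isostatic symmetric framework if and only if $k(H)\ge1$ for every subgraph $H$ that has a loop and whose normals are all parallel.
\end{cor}

\begin{proof}
Let $G$ be $\Gamma$-tight. Then (M1) and (M2) follow from tightness. For (S3), let $\Lambda$ be an axial $U$-labelling, and let $H_i$ be the subgraph of elements whose label has dimension at least $i$. An element $x$ labelled by an axis $\lambda$ has $h_x(U)=2h_x(\lambda)$. For a vertex this follows from \eqref{eq:hv}, as $\Gamma$ preserves no line of $U$. For a constraint it holds because its stabiliser lies in $\{\pm I\}$ and so acts on $U$ by scalars. Thus $2m(\Lambda)=m_U(H_1)+m_U(H_2)$. If $H_i'$ is the subgraph induced by $V(H_i)$, then Lemma~\ref{lem:M}(a) and \eqref{eq:char} give
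\[
m_U(H_i)\ge m_U(H_i')=2k(H_i')/|\Gamma|\ge0.
\]
So (S3) holds.

The stated condition on $q$ is (S4) for the trivial subgroup. It implies (S4) in general. Indeed, $K$ preserves $\lambda$, so its only possible non-trivial rotation is $-I$. This rotation acts on $\lambda$ by $-1$ and satisfies $\mu_H(-I)\le0$. Since $\mu_H$ vanishes on reflections, $|K|\,m^K_\lambda(H)\ge k(H)>0$.
\end{proof}

\subsection{The additional counts are needed}

Let $\Gamma_0\le\Gamma$, and let $G_0$ be a $\Gamma_0$-symmetric graph without a central vertex. The images under $\Gamma$ of a general symmetric realisation of $G_0$ realise a $\Gamma$-symmetric graph $\Gamma G_0$, which consists of $|\Gamma:\Gamma_0|$ disjoint copies of $G_0$. The class function $\mu_{\Gamma G_0}$ is induced from $\mu_{G_0}$, so $\Gamma G_0$ is $\Gamma$-tight if $G_0$ is $\Gamma_0$-tight. It also inherits (S1) from $G_0$, because $m^K_\chi(H)$ is a sum of numbers of the same kind, one for each $K$-orbit of copies. Finally, $\Gamma G_0$ is $\Gamma$-independent or $\Gamma$-rigid exactly when $G_0$ has the same property for $\Gamma_0$.

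\begin{thm}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[(a)] If $\Gamma$ contains a reflection, then some $\Gamma$-tight graph is not $\Gamma$-isostatic.
\item[(b)] If $\Gamma=C_{nv}$ with $4\mid n$, then some $\Gamma$-tight graph satisfies {\rm(M1)} and {\rm(M2)}, and hence {\rm(S1)} and {\rm(S2)}, but is not $\Gamma$-isostatic.
\end{itemize}
\end{thm}

\begin{proof}
(a) It suffices to treat $\Gamma=\langle\sigma\rangle$. Take two disjoint $4$-cycles, with one loop at every vertex. Let $\sigma$ act on the first by reversing two opposite edges. Let it act on the second by swapping two opposite vertices and fixing the other two, whose loops have sign $-1$. The union is tight, and $\mu(\sigma)$ equals $-2$ on the first cycle and $2$ on the second. So the union is $\Gamma$-tight, but each cycle violates (M1).

(b) It suffices to find, for $\Gamma=C_{4v}$, a $\Gamma$-tight graph with no central vertex and no fixed edge that satisfies (S1) but not (S3). Let $\sigma_1,\dots,\sigma_4$ be the reflections, with mirrors $\lambda_1,\dots,\lambda_4$. Note that $-\sigma_i$ is the reflection in $\lambda_i^\perp$ and is conjugate to $\sigma_i$.

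Let $B$ have vertices $z,r,r',w_1,\dots,w_4$, one loop at $z$, and edges
\[
zw_1,\ zw_2,\ zw_3,\ zw_4,\ rw_1,\ rw_2,\ r'w_3,\ r'w_4,\ rr'.
\]
Take eight disjoint copies $gB$, for $g\in\Gamma$. For each $i$, add a vertex $x_i$ with stabiliser $\langle\sigma_i\rangle$ and a vertex $y_i$ with stabiliser $\langle-\sigma_i\rangle$, and join both to $w_i$. Give $x_i$ a fixed loop of sign $+1$ and $y_i$ a fixed loop of sign $-1$, so that both normals lie along $\lambda_i$. Adding all images under $\Gamma$ gives a graph $G$ with $88$ vertices and $176$ constraints. The signs of the fixed loops cancel, so $\mu_G=0$.

Define an axial $W$-labelling by labelling $z$ with $W$, the vertices $r,r'$ with $0$, and $w_i,x_i,y_i$ with $\lambda_i$. The vertex $z$ and its loop contribute $4-2$ to $m(\Lambda)$. For each $i$, the vertices $w_i,x_i,y_i$ contribute $2+1+1$, while the edges $zw_i,w_ix_i,w_iy_i$ and the two fixed loops contribute $-5$. Hence $m(\Lambda)=-2$, and (S3) fails.

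We can dismantle $G-L$ by repeatedly deleting a vertex of degree at most $2$, starting with the orbits of the $x_i$ and $y_i$ and continuing with those of the $w_i$. So every loopless subgraph with an edge has $k(H)\ge3$. It remains to prove (S1), which for the trivial subgroup also completes the proof that $G$ is tight. Every proper subgroup of $\Gamma$ lies in an abelian subgroup of index $2$. By Lemmas~\ref{lem:system} and~\ref{lem:nec}, applied to these abelian groups, it suffices to check (S1) when $K$ has index at most $2$. Such a subgroup is normal and contains $-I$.

Fix $K$ and $\chi$, and work in the quotient graph $G/K$. Say that a constraint \emph{counts} if $\chi=\epsilon_f$ on its stabiliser in $K$. It suffices to assign each constraint that counts to one of its ends, so that a vertex receives at most one constraint if it is fixed by a reflection in $K$, and at most two otherwise. All loops that count are assigned to their vertices. We first assign the images of the edges $w_ix_i$ and $w_iy_i$.

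If $\sigma_i\notin K$, then $K$ acts freely on the $2$-regular graph formed by these images. Going round the cycles of its quotient, we assign one edge to each vertex. If $\sigma_i\in K$, then each image of $x_i$ or $y_i$ meets a single edge of $G/K$. We assign this edge to that vertex if its loop does not count, and to the other end if it does. Writing $\sigma=g\sigma_ig^{-1}$, the loop at $gx_i$ counts when $\chi(\sigma)=1$, and the loop at $gy_i$ counts when $\chi(-\sigma)=-1$. So $gw_i$ receives one edge if $\chi(-I)=1$. If $\chi(-I)=-1$, then $K=\{\pm I,\pm\sigma_i\}$ and $gw_i$ receives $1+\chi(\sigma)$ edges.

Thus, in each copy of $B$, the numbers of edges received so far by $w_1,\dots,w_4$ are $1,1,1,1$ or a permutation of $2,0,1,1$. In the first case let $i=j=1$. In the second let $w_i$ have received $2$ and $w_j$ have received $0$. Assign $zw_i$ to $z$, and $zw_s$ to $w_s$ for each $s\ne i$. Assign to $w_j$ its edge to $\{r,r'\}$. The remaining four edges can be shared equally between $r$ and $r'$. This proves (S1).
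\end{proof}

\section{Spanning isostatic subgraphs}\label{sec:span}

Suppose that $C_n$ acts freely on $V$, $E$ and $L$. It is conjectured in \cite[Section 7]{NSW} that every infinitesimally rigid symmetric framework on $G$ then has a spanning isostatic subframework with the same symmetry. By (F3), the next theorem proves this for almost all symmetric realisations of $G$.

\begin{thm}\label{thm:span}
Let $\Gamma$ be $C_n$ for any $n$, or $C_{nv}$ for odd $n$, and suppose that $\Gamma$ acts freely on $V$, $E$ and $L$. Then $G$ is $\Gamma$-rigid if and only if it has a $\Gamma$-invariant spanning subgraph that is $\Gamma$-isostatic, or equivalently tight. For every other finite subgroup of $O(2)$ this statement is false.
\end{thm}

\begin{proof}
For a free action, tight and $\Gamma$-isostatic are equivalent by Corollary~\ref{cor:rot}, and such a spanning subgraph makes $G$ $\Gamma$-rigid. For the converse, let $\psi$ be a character that occurs in $W$ if $\Gamma=C_n$, and let $\psi=\det$ if $\Gamma=C_{nv}$ with $n$ odd. Then
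\[
t^K_\psi=\lceil3/|K|\rceil\qquad\text{for all }K\le\Gamma.
\]
Indeed, $\psi$ occurs in $W\oplus\det$, and it takes the value $-1$ on every element of order $2$ in $\Gamma$.

Let $(G,p,q)$ be symmetric and infinitesimally rigid. Its $\psi$-block is injective, has $2|V|/|\Gamma|$ columns, and has one row for each orbit of constraints. A basis of its rows gives an invariant spanning subgraph $G'$, with $2|V|$ constraints, whose $\psi$-block is invertible.

Let $H$ be a piece of $G'$ with group $K$. The $\psi$-block of the $K$-symmetric framework on $H$ consists of some rows of this invertible matrix, with some zero columns removed. So its kernel has dimension $m^K_\psi(H)$. As in Lemma~\ref{lem:nec}, it follows that $m^K_\psi(H)\ge0$, and that $m^K_\psi(H)\ge t^K_\psi$ if $H$ is loopless with an edge. Since the action is free, $m^K_\chi(H)=k(H)/|K|$ does not depend on $\chi$. By \eqref{eq:t}, (S1) and (S2) hold for the pieces of $G'$, and (S3) is vacuous. So $G'$ is $\Gamma$-isostatic by Theorem~\ref{thm:indep}.

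Every other group contains a subgroup $C_{2v}=\{I,g_1,g_2,g_3\}$, so it suffices to give a counterexample for this group. For $i=1,2,3$, take an octahedron $O_i\cong K_{2,2,2}$ on which $g_i$ acts antipodally, together with a second copy that completes its orbit. Add the orbits of five constraints: a loop on each $O_i$, an edge from $O_1$ to $O_2$, and an edge from $O_2$ to $O_3$. Choose all their ends in different vertex orbits. The action is free, and there are $36$ vertices. An invariant tight subgraph contains an even number of edges of each octahedron, and hence at most $8$. It therefore has at most $6\cdot8+5\cdot4=68<72$ constraints, and is not spanning.

However, the graph is $C_{2v}$-rigid. In a generic symmetric realisation all triangles are non-degenerate, so each octahedron moves as a rigid body. A motion that transforms by a character $\chi$ is then determined by three infinitesimal isometries $\xi_i\in W\oplus\det$, where $\xi_i$ lies in the $\chi(g_i)$-eigenspace of $g_i$. This eigenspace has dimension $1$ if $\chi(g_i)=1$, and dimension $2$ otherwise. The five constraints act along five generic lines, so they are given by generic linear functionals on $W\oplus\det$. As $g_1g_2g_3=I$, some $i$ has $\chi(g_i)=1$, and the loop on $O_i$ forces $\xi_i=0$. Moving away from $O_i$ along the path $O_1O_2O_3$, each remaining $\xi_j$ is forced to vanish by one loop and one edge.
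\end{proof}

Read as a statement about every realisation, the conjecture is false.

\begin{example}
Let $p_1,\dots,p_8$ be the vertices of a regular octagon centred at the origin. Take its sides and its shortest diagonals as bars, and constrain each vertex to its line through the origin. The group $C_8$ acts freely. A motion has the form $x_i=s_ip_i$, and the bar $ij$ imposes $s_i+s_j=0$. The graph is connected and contains a triangle, so the framework is infinitesimally rigid. A symmetric spanning isostatic subframework would omit one of the three orbits of constraints. Without the loops, the translations are motions. Without either orbit of edges, the remaining edges form a bipartite graph, and $s_i=\pm1$ gives a motion.
\end{example}

\section{Concluding remarks}

For each fixed $\Gamma$, the conditions (S1)--(S3) can be checked in deterministic polynomial time. The subspaces $0$, $U$ and the axes form a finite lattice. The functions $h_v$ and $h_f$ are modular on invariant subspaces, and we have $(\Lambda\cap\Lambda')_f=\Lambda_f\cap\Lambda'_f$ and $(\Lambda+\Lambda')_f\supseteq\Lambda_f+\Lambda'_f$. So $m(\Lambda)$ is a sum of submodular functions, each of which depends on the labels of at most two vertex orbits. Thapper and \v{Z}ivn\'y \cite{TZ} showed that such a sum, over any fixed finite lattice, can be minimised in polynomial time by linear programming. Conditions (S1) and (S2) are problems of the same kind over the two-element lattice. For (S2) one deletes the loops and forces the ends of each edge in turn to be chosen.

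Theorem~\ref{thm:main} settles the isostatic problem in the plane, but our results on over-braced frameworks are limited to Theorem~\ref{thm:span}. We have not characterised the $\Gamma$-rigid graphs when the action is not free, or when $\Gamma$ contains $C_{2v}$. The method also does not apply directly in higher dimensions. Lemma~\ref{lem:key} relies on the fact that the irreducible representations of a plane point group have dimension at most two, so that two distinct proper subspaces meet trivially. A symmetric version of the results of \cite{CGJN,JNT} would need a substitute for this.

\end{document}
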